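\documentclass[runningheads]{llncs}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}

\newtheorem{theo}{Theorem}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Trees}{\mathcal{T}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\done}{\hfill\ensuremath{\scriptstyle\blacksquare}}

\begin{document}
\title{A Short Count of the Fringe Subtrees in Random Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Seelbach Benkner and Wagner proved, with explicit constants, that the number of
non-isomorphic fringe subtrees has order $n/\sqrt{\ln n}$ in a uniformly random
binary tree with $n$ leaves and order $n/\ln n$ in a random binary search tree,
both in expectation and with high probability.

We give a short proof of these theorems that needs no central limit theorem, no
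variance formula and no enumeration of unordered trees. It sorts fringe subtrees
by their limiting frequency instead of their size, and it produces the same
constant in the upper and the lower bound. For uniformly random trees, this
constant is read off from a one-line identity. The corresponding results on
ordered fringe subtrees follow along the way.
\end{abstract}

\section{Introduction}

Every node of a rooted tree determines a \emph{fringe subtree}, formed by that
node and everything below it. Storing each fringe subtree only once compresses
the tree to its \emph{minimal DAG}. The size of this DAG is the number of
distinct fringe subtrees or, if the order of children is irrelevant, the number
of non-isomorphic ones.

The ordered count was studied first. Flajolet, Sipala and Steyaert \cite{FSS90}
found the asymptotics of its mean for uniformly random binary trees, and
Ralaivaosaona and Wagner \cite{RW15} gave another proof. For random binary search
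trees, the order $n/\ln n$ is due to Flajolet, Gourdon and Mart\'inez
\cite{FGM97} and Devroye \cite{Dev98}.

Seelbach Benkner and Wagner \cite{SW20} then bounded the unordered count in both
models, confirming a conjecture from \cite{LMR17}, and they treated further
families of trees in \cite{SW22}. Their proof fixes a cut-point for the size of a
fringe subtree and controls each size by mean and variance formulas. The upper
bounds rest on the growth of the Wedderburn--Etherington numbers, and the lower
bounds on central limit theorems of B\'ona and Flajolet \cite{BF09}, Fill
\cite{Fill96}, and Holmgren and Janson \cite{HJ15}. Wagner \cite{Wag24} later
added a matching upper bound for ordered fringe subtrees of binary search trees,
by a method that also applies to other models.

We prove the two main theorems of \cite{SW20} without these tools, in the
following form. The constants $\gamma$, $\mu$ and $\nu$ are defined in
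\eqref{eq:gamma}, \eqref{eq:mu} and \eqref{eq:nu}.

\begin{theo}\label{thm:F}
Write $F_n$ for the number of isomorphism classes among the fringe subtrees of a
uniformly random ordered binary tree with $n$ leaves, and put
$c_1=2\sqrt{(1+\gamma)(\ln 2)/\pi}\approx 1.0591261434$. Then
\begin{enumerate}
\item[(i)] $\displaystyle \Ex(F_n)=c_1\frac{n}{\sqrt{\ln n}}(1+o(1))$,
\item[(ii)] $\displaystyle F_n=c_1\frac{n}{\sqrt{\ln n}}(1+o(1))$ with high
probability.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:G}
Write $G_n$ for the number of isomorphism classes among the fringe subtrees of a
random binary search tree with $n$ leaves, and put
$c_3=2(\mu+\nu-1)\ln 2\approx 1.5470025923$. Then
\begin{enumerate}
\item[(i)] $\displaystyle \Ex(G_n)=c_3\frac{n}{\ln n}(1+o(1))$,
\item[(ii)] $\displaystyle G_n=c_3\frac{n}{\ln n}(1+o(1))$ with high probability.
\end{enumerate}
\end{theo}

In \cite{SW20}, the same constants $c_1$ and $c_3$ appear in the lower bounds,
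while the upper bounds have the larger constants $c_2\approx1.07615$ and
$c_4\approx1.81914$. So Theorems~\ref{thm:F} and~\ref{thm:G} contain both
results in full. Our argument also covers the ordered counts $H_n$ (uniform model)
and $J_n$ (binary search trees).

\begin{theo}[\cite{FSS90,SW20}]\label{thm:H}
We have $H_n=2\sqrt{(\ln 4)/\pi}\cdot\frac{n}{\sqrt{\ln n}}(1+o(1))$ in
expectation and with high probability.
\end{theo}

\begin{theo}[\cite{SW20,Wag24}]\label{thm:J}
With $c_5=2\mu\ln 2\approx 2.4071298335$, we have
$J_n=c_5\frac{n}{\ln n}(1+o(1))$ in expectation and with high probability.
\end{theo}

In view of \cite{Wag24}, we claim no priority for the sharpness of the constants;
our contribution is the proof. Its plan is as follows. Each class of trees has a
limiting frequency among fringe subtrees. Classes of frequency well above $1/n$
are few, because frequencies add up to $1$. Classes of frequency well below $1/n$
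seldom occur twice. Hence the number of classes that occur is essentially the
number of nodes whose class has frequency below $1/n$ (Lemma~\ref{lem:classes}).
The concentration that this requires comes from a one-sided first-moment bound
and the independence of branches (Lemmas~\ref{lem:mean} and~\ref{lem:lln}). What
remains is a tail estimate for a single distribution that does not depend on $n$.
Apart from Stirling's formula and textbook probability, we quote only Karamata's
Tauberian theorem, and only once.

Several ingredients are borrowed. The limiting fringe distribution goes back to
Aldous \cite{Ald91}. The threshold $1/n$ is familiar from the infinite occupancy
scheme \cite{Kar67,GHP07}. Controlling repetitions by counting pairs is taken from
\cite{RW15,SW20}. The expectations computed in Lemma~\ref{lem:mean} are well
known, and cutting a tree into conditionally independent pieces is a standard
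device. Finally, the identity \eqref{eq:phi} is the specialisation $z=u=2^{-s}$ of
a functional equation of B\'ona and Flajolet \cite[Lemma~1]{BF09}. We prove all of
these facts where we need them.

\section{Preliminaries}

Let $\Trees$ be the set of ordered rooted trees in which every node has zero or
two children. The \emph{size} $|t|$ is the number of leaves, so $t$ has $2|t|-1$
nodes. There are $C_{k-1}=\frac1k\binom{2k-2}{k-1}\le4^{k-1}$ trees of size $k$.
Two trees are \emph{isomorphic} if they agree as unordered rooted trees. We write
$t(v)$ for the fringe subtree at the node $v$, and for $f:\Trees\to\mathbb{R}$ we
put
\[
X_f(t)=\sum_{v\in t}f(t(v)).
\]
If $f$ is the indicator of a set $A$, we write $X_A$.

This section treats both models at once. Let $T_n$ be the random tree of size $n$
and let $P(t)=\Prob(T_{|t|}=t)$. If the root branches $t_1,t_2$ of $t$ have sizes
$i,j$, then
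\begin{equation}\label{eq:branch}
P(t)=\sigma(i,j)P(t_1)P(t_2),
\end{equation}
where $\sigma(i,j)=C_{i-1}C_{j-1}/C_{i+j-1}$ in the \emph{uniform model} and
$\sigma(i,j)=1/(i+j-1)$ in the \emph{binary search tree model}.

To \emph{cut} $T_n$ at an integer $L\ge1$ means to single out its maximal fringe
subtrees of size at most $L$, which we call \emph{pieces}. Their sizes add up to
$n$. If $Y$ nodes have fringe subtrees of size greater than $L$, there are $Y+1$
pieces. Replacing each piece by a leaf labelled with its size gives the
\emph{skeleton}. Applying \eqref{eq:branch} at each of the $Y$ nodes shows that,
\emph{given the skeleton, the pieces are independent, and a piece of size $m$ is
distributed as $T_m$}.

Next we define the limiting fringe tree. The numbers $a_k=4^{-k}\binom{2k}{k}$
decrease from $a_0=1$, and $a_k\sim1/\sqrt{\pi k}$. Put $Q_k=a_k$ in the uniform
model and $Q_k=1/(k+1)$ for binary search trees. Then $q_k=Q_{k-1}-Q_k$ equals
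$2^{1-2k}C_{k-1}$ and $1/(k(k+1))$, respectively. Let $T$ be obtained by choosing
$k\geq 1$ with probability $q_k$ and then sampling $T_k$, and write
\[
w(t)=\Prob(T=t)=q_{|t|}P(t).
\]
In the uniform model, $w(t)=2^{1-2|t|}$. In both models,
\begin{equation}\label{eq:tails}
\Prob(|T|>k)=Q_k=O(k^{-1/2})\qquad\text{and}\qquad 1/q_k=O(k^2).
\end{equation}

\begin{lemma}\label{lem:mean}
If $|t|\le n$, then $\Ex X_{\{t\}}(T_n)\ge 2n\,w(t)$.
\end{lemma}

\begin{proof}
Let $k=|t|$ and $z_n=\Ex X_{\{t\}}(T_n)$. Contracting a marked copy of $t$ in a
tree of size $n$ gives, bijectively, a tree of size $n-k+1$ with a marked leaf.
So in the uniform model,
\[
z_n=\frac{(n-k+1)C_{n-k}}{C_{n-1}}=2n\,w(t)\,\frac{a_{n-k}}{a_{n-1}}\ge2n\,w(t).
\]
For binary search trees, $z_k=P(t)\ge2k\,w(t)$, and
$(n-1)z_n=2(z_k+\dots+z_{n-1})$ for $n>k$. Subtracting consecutive equations shows
that $z_n/n$ is constant for $n>k$. Its value is $z_{k+1}/(k+1)=2w(t)$. \done
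\end{proof}

This inequality is enough for a law of large numbers that is uniform in $f$.

\begin{lemma}\label{lem:lln}
Uniformly over all functions $f:\Trees\to[0,1]$,
\[
\Ex\,\bigl|X_f(T_n)-2n\,\Ex f(T)\bigr|=O(n^{7/8}).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mean} gives $\Ex X_f(T_m)\ge2m(\Ex f(T)-Q_m)$ for every $m$. The
same holds for $1-f$, and $X_f(T_m)+X_{1-f}(T_m)=2m-1$. Therefore
\begin{equation}\label{eq:mean}
\bigl|\Ex X_f(T_m)-2m\,\Ex f(T)\bigr|\le2mQ_m=O(\sqrt m).
\end{equation}
Cut $T_n$ at $L=\lceil\sqrt n\rceil$ into pieces of sizes $n_0,\dots,n_Y$. By
\eqref{eq:mean} for the indicator of $\{|t|>L\}$, we have
$\Ex Y\le2n(Q_L+Q_n)=O(n^{3/4})$. Let $S$ be the sum of $X_f$ over the pieces, so
that $|X_f(T_n)-S|\le Y$. Given the skeleton, $S$ is a sum of independent terms
with values in $[0,2n_i]$. Its conditional variance is thus at most
$4\sum_i n_i^2\le4Ln$. By \eqref{eq:mean} and the Cauchy--Schwarz inequality, its
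conditional mean differs from $2n\,\Ex f(T)$ by
$O(\sum_i\sqrt{n_i})=O(\sqrt{n(Y+1)})$. Altogether, by Jensen's inequality,
\[
\Ex\,\bigl|X_f(T_n)-2n\,\Ex f(T)\bigr|
\le\Ex Y+2\sqrt{Ln}+O\bigl(\sqrt{n(\Ex Y+1)}\bigr)=O(n^{7/8}).
\]
\done
\end{proof}

Now let $\equiv$ denote either equality or isomorphism of trees, and let $D_n$ be
the number of $\equiv$-classes among the fringe subtrees of $T_n$. Define the
\emph{frequency} of a tree and the associated tail function by
\[
\rho(t)=\Prob(T\equiv t),\qquad R(x)=\Prob\bigl(\rho(T)<e^{-x}\bigr).
\]

\begin{lemma}\label{lem:classes}
Suppose that $R(x)\sim cx^{-\alpha}$ as $x\to\infty$, where $c>0$ and
$0<\alpha\le1$. Then $D_n=2cn(\ln n)^{-\alpha}(1+o(1))$ in expectation and with
high probability.
\end{lemma}

\begin{proof}
Put $M=\lceil(\ln n)^3\rceil$ and
\[
A=\{t:\rho(t)<M/n\},\qquad B=\{t:\rho(t)<1/(nM^2),\ |t|\le M\}.
\]
Let $N$ count the unordered pairs of distinct nodes of $T_n$ whose fringe subtrees
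are equivalent and lie in $B$. Then
\begin{equation}\label{eq:sandwich}
X_B(T_n)-N\le D_n\le X_A(T_n)+n/M.
\end{equation}
Indeed, at most $n/M$ classes have frequency at least $M/n$. On the other side, a
class in $B$ that occurs $m\ge1$ times contributes $m-\binom m2\le1$ to
$X_B(T_n)-N$.

To bound $\Ex N$, fix $k\le M$ and cut $T_n$ at $k$. The fringe subtrees of size
$k$ are pieces. So there are at most $n/k$ of them, and given the skeleton they
are independent copies of $T_k$. For $t\in B$ of size $k$, we have
$\Prob(T_k\equiv t)=\rho(t)/q_k=O(k^2/(nM^2))$ by \eqref{eq:tails}. Hence
\[
\Ex N\le\sum_{k\le M}\frac{n^2}{k^2}\cdot O\Bigl(\frac{k^2}{nM^2}\Bigr)=O(n/M).
\]
Finally, the probabilities
\[
\Prob(T\in A)=R(\ln n-\ln M),\qquad
\Prob(T\in B)=R(\ln n+2\ln M)+O(M^{-1/2})
\]
are both asymptotic to $c(\ln n)^{-\alpha}$. By Lemma~\ref{lem:lln}, both bounds
in \eqref{eq:sandwich}, divided by $2cn(\ln n)^{-\alpha}$, tend to $1$ in $L^1$.
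The same is then true of $D_n$, and convergence in $L^1$ implies both assertions.
\done
\end{proof}

It remains to find the asymptotics of $R$ in each of the four cases.

\section{Fringe Subtrees in Uniformly Random Binary Trees}

\subsection{Ordered Fringe Subtrees}

\begin{proof}[of Theorem~\ref{thm:H}]
Here $\rho(t)=2^{1-2|t|}$, so
$R(x)=\Prob(|T|>x/\ln4+1/2)\sim\sqrt{(\ln4)/(\pi x)}$. Apply
Lemma~\ref{lem:classes}. \done
\end{proof}

\subsection{Unordered Fringe Subtrees}

We use Karamata's Tauberian theorem in the following form
\cite[Corollary~8.1.7]{BGT87}: \emph{if $I\ge0$ is a random variable and
$1-\Ex e^{-\lambda I}\sim c\sqrt\lambda$ as $\lambda\downarrow0$, with $c>0$, then
$\Prob(I>x)\sim c/\sqrt{\pi x}$ as $x\to\infty$.}

\begin{proof}[of Theorem~\ref{thm:F}]
Regard $\rho$ as a probability distribution on unordered trees. The single leaf
has frequency $1/2$, and an ordered tree with root branches $t_1,t_2$ has
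$w(t)=\frac12w(t_1)w(t_2)$. So the unordered tree with root branches $u,u'$ has
frequency $\rho(u)\rho(u')$ if $u\ne u'$, and $\frac12\rho(u)^2$ if $u=u'$. For
$s\ge1$, let $\phi(s)=\sum_u\rho(u)^s\le1$, summed over all unordered trees. The
three cases give
\[
\phi(s)=2^{-s}+\tfrac12\bigl(\phi(s)^2-\phi(2s)\bigr)+2^{-s}\phi(2s),
\]
or equivalently
\begin{equation}\label{eq:phi}
\bigl(1-\phi(s)\bigr)^2=\bigl(1-2^{1-s}\bigr)\bigl(1+\phi(2s)\bigr).
\end{equation}
Put $\gamma=\phi(2)$ and $I=-\ln\rho(T)$. Then
$\Ex e^{-\lambda I}=\phi(1+\lambda)$, and $\phi(2+2\lambda)\to\gamma$ as
$\lambda\downarrow0$ by monotone convergence. Thus \eqref{eq:phi} yields
\[
1-\Ex e^{-\lambda I}\sim\sqrt{(1+\gamma)\lambda\ln2}.
\]
By Karamata's theorem, $R(x)=\Prob(I>x)\sim\sqrt{(1+\gamma)(\ln2)/(\pi x)}$, and
Lemma~\ref{lem:classes} completes the proof. \done
\end{proof}

Since $0\le\phi(s)\le2^{1-s}$, iterating \eqref{eq:phi} evaluates the constant:
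\begin{equation}\label{eq:gamma}
\gamma=\phi(2)=1-\sqrt{\tfrac12\Bigl(2-\sqrt{\tfrac78\bigl(2-
\sqrt{\tfrac{127}{128}(2-\cdots)}\,\bigr)}\,\Bigr)}\approx0.2710416936.
\end{equation}

\begin{remark}
Call a node \emph{symmetrical} if it has two isomorphic branches, and let
$\sym(t)$ count such nodes. In \cite{SW20}, $\gamma$ is the limit in probability
of $\sym(T_k)/k$. This is the same number: the root of $T$ is symmetrical with
probability $\frac12\sum_u\rho(u)^2$, so the limit equals $\phi(2)$ by
Lemma~\ref{lem:lln}.
\end{remark}

\section{Fringe Subtrees in Random Binary Search Trees}

In this model we obtain $R$ from a weak law for $I_k=-\ln\rho(T_k)$, which in turn
is another application of Lemma~\ref{lem:lln}.

\begin{lemma}\label{lem:tail}
If $I_k/k\to h>0$ in probability, then $R(x)\sim h/x$.
\end{lemma}

\begin{proof}
Since $q_k=\int_k^{k+1}y^{-2}\,dy$, we have
\[
R(x)=\sum_{k\ge1}q_k\Prob(I_k>x)
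=\int_1^\infty\Prob(I_{\lfloor y\rfloor}>x)\,\frac{dy}{y^2}.
\]
Let $\eta=\min(1/2,1/h)$. The range $y\le\eta x$ involves at most $4^{x/2}$ trees,
each with $w(t)\le\rho(t)<e^{-x}$, so it contributes at most $(2/e)^x$.
Substituting $y=xz$ in the remaining range gives
\[
xR(x)=o(1)+\int_\eta^\infty\Prob(I_{\lfloor xz\rfloor}>x)\,\frac{dz}{z^2}.
\]
The probability in the integrand tends to $0$ for $z<1/h$ and to $1$ for $z>1/h$.
By dominated convergence, $xR(x)\to\int_{1/h}^\infty z^{-2}\,dz=h$. \done
\end{proof}

\subsection{Ordered Fringe Subtrees in Random Binary Search Trees}

\begin{proof}[of Theorem~\ref{thm:J}]
Let $g(t)=\log_2(|t|-1)$ for $|t|>1$, and $g(t)=0$ for the single leaf. By
\eqref{eq:branch}, $-\log_2P(t)=X_g(t)$. Every fringe subtree of $T_k$ has
$g\le\log_2k$, so Lemma~\ref{lem:lln} with $f=\min(g/\log_2k,1)$ gives
\[
\Ex\,\bigl|X_g(T_k)-2k\,\Ex\min(g(T),\log_2k)\bigr|=O(k^{7/8}\ln k).
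\]
By monotone convergence, it follows that $X_g(T_k)/k$ tends in probability to
\begin{equation}\label{eq:mu}
\mu=2\,\Ex g(T)=\sum_{j\ge2}\frac{2\log_2(j-1)}{j(j+1)}\approx1.7363771368.
\end{equation}
As $\rho(T_k)=q_kP(T_k)$ and $\ln q_k=o(k)$, we get $I_k/k\to\mu\ln2$ in
probability. Apply Lemmas~\ref{lem:tail} and~\ref{lem:classes}. \done
\end{proof}

\subsection{Unordered Fringe Subtrees in Random Binary Search Trees}

\begin{proof}[of Theorem~\ref{thm:G}]
The isomorphism class of $t$ consists of $2^{|t|-1-\sym(t)}$ ordered trees, since
each inner node that is not symmetrical doubles the number of orderings. All of
them have the same value of $P$. Hence
\[
-\log_2\rho(T_k)=X_g(T_k)+\sym(T_k)-(k-1)-\log_2q_k.
\]
Let $\pi_j$ be the probability that two independent copies of $T_j$ are
isomorphic. The root of $T_{2j}$ is symmetrical with probability $\pi_j/(2j-1)$,
and the root of a tree of odd size never is. By Lemma~\ref{lem:lln},
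$\sym(T_k)/k$ therefore tends in probability to
\begin{equation}\label{eq:nu}
\nu=2\sum_{j\ge1}q_{2j}\frac{\pi_j}{2j-1}
=\sum_{j\ge1}\frac{\pi_j}{j(2j-1)(2j+1)}.
\end{equation}
Together with $X_g(T_k)/k\to\mu$, this gives $I_k/k\to(\mu+\nu-1)\ln2$ in
probability. The limit is positive because $\mu>1$. Apply Lemmas~\ref{lem:tail}
and~\ref{lem:classes}. \done
\end{proof}

The series \eqref{eq:mu} and \eqref{eq:nu} are the ones that define $\mu$ and
$\nu$ in \cite{SW20}, where the latter is evaluated numerically as
$\nu\approx0.3795493473$.

\section{Open Problems}

For $\Ex(H_n)$, the relative error is known to be $O(1/\ln n)$ \cite{BLMN15}. Does
the same hold for $\Ex(F_n)$? An answer along the present lines would need a
second-order estimate for $R$ and a narrower gap between the two thresholds in
Lemma~\ref{lem:classes}. One may also ask whether sorting by frequency gives an
exact constant for critical beta-splitting trees, where Brandenberger, Chin and
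Mossel \cite{BCM26} found the order of magnitude $n\ln\ln n/\ln n$.

\end{document}
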